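\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\stopproof}{\quad\rule{2mm}{2mm}}

\title{Necessary and Sufficient Conditions for the Gumbel Law of the Largest Part of Random Weighted Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be the largest part of a random partition of $n$ in which a part of size $k$ has $b_k\ge 0$ types, and let $B(x)=\sum_{k\le x}b_k$. A Gumbel limit law for $X_n$ is known under the Meinardus conditions (Mutafchiev) and for regularly varying weights (Panagiotou and Ramzews). We prove that this law, with the saddle point scaling and a smooth slowly varying centering, is equivalent to a condition on the increments of $B$ over short intervals. In particular, the Meinardus conditions can be replaced by $B(x)=Ax^\rho/\rho+o(x^\rho/\log x)$, where $o$ cannot be weakened to $O$. More generally, we determine the asymptotic distribution of the largest parts, in total variation, under a growth condition that requires no regularity of the weights. For polynomially bounded weights it is enough that $B(x)/\log^2x\to\infty$, and this threshold is sharp. The only arithmetic assumption is that the allowed part sizes have no common divisor.
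\end{abstract}

\section{Introduction and Statement of the Results}

Let $b=\{b_k\}_{k\ge1}$ be a sequence of non-negative real numbers. To a partition having $z_k$ parts of size $k$, $k\ge1$, we attach the weight $\prod_k\binom{b_k+z_k-1}{z_k}$. For integer $b_k$ this counts the ways of assigning one of $b_k$ types to each part of size $k$. The total weight $p_b(n)$ of the partitions of $n$ has the generating function
\begin{equation}\label{euler}
f_b(z)=\sum_{n\ge0}p_b(n)z^n=\prod_{k\ge1}(1-z^k)^{-b_k}.
\end{equation}
Dividing the weights by $p_b(n)$, we obtain a probability measure $\PP=\PP_{n,b}$. We write $X_n=X_n^{(1)}\ge X_n^{(2)}\ge\cdots$ for the parts of the random partition, followed by zeros.

Two assumptions are in force throughout:
\begin{equation}\label{standing}
\mbox{the product (\ref{euler}) converges for }|z|<1,\qquad \gcd\{k:b_k>0\}=1.
\end{equation}
The second says exactly that $p_b(n)>0$ for all large $n$, so it is needed for $\PP$ to be defined. We put
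$$
B(y)=\sum_{k\le y}b_k,\qquad \mu(\alpha)=\sum_{k\ge1}\frac{kb_k}{e^{\alpha k}-1},\qquad \sigma^2(\alpha)=-\mu'(\alpha).
$$
The saddle point $\alpha_n$ is the unique positive solution of $\mu(\alpha)=n$. It decreases to $0$, and we set $x_n=1/\alpha_n$.

The classical hypotheses on $b$ are those of Meinardus \cite{Me}. With $D(s)=\sum_kb_kk^{-s}$, they read as follows.

$(M_1)$ $D(s)$ converges for $\Re(s)>\rho>0$ and continues analytically to a half-plane $\Re(s)\ge-C_0$, $0<C_0<1$, apart from a simple pole at $\rho$ with residue $A>0$.

$(M_2)$ In this half-plane, $D(s)=O(|\Im(s)|^{C_1})$ as $|\Im(s)|\to\infty$, for some $C_1>0$.

$(M_3)$ For some $C_2,\epsilon>0$ and all small $\alpha$, we have $\sum_kb_ke^{-k\alpha}\sin^2(\pi ku)\ge C_2\alpha^{-\epsilon}$ whenever $\alpha/2\pi<|u|\le1/2$.

These conditions imply (\ref{standing}). Under them, Mutafchiev \cite{Mu} proved that, with $a(n)=(A\Gamma(\rho+1)\zeta(\rho+1)/n)^{1/(\rho+1)}$ and for all real $t$,
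\begin{equation}\label{mut}
\PP\big(a(n)X_n+\rho\log a(n)-(\rho-1)\log|\rho\log a(n)|-\log A\le t\big)\to e^{-e^{-t}}.
\end{equation}

We briefly review the related work. The case $b_k=1$ of (\ref{mut}) is the theorem of Erd\H{o}s and Lehner \cite{EL}. Fristedt \cite{Fr} extended it to several largest parts by comparing the multiplicities with independent random variables; see Arratia and Tavar\'e \cite{AT} for the general method. Vershik and Yakubovich \cite{VY} studied the largest part in the independent model for the quantum ideal gas. Panagiotou and Ramzews \cite{PR} proved a Gumbel law when the sequence $b_k$ itself is regularly varying with index greater than $-1$. They also treat exponentially growing weights, which (\ref{standing}) excludes. Bridges, Bringmann and Nazaroglu \cite{BBN} obtained the Gumbel law when $b_k$ counts the irreducible $k$-dimensional representations of $\mathfrak{sl}_{r+1}(\mathbb{C})$. All these results give sufficient conditions. In a different direction, Marashdeh \cite{Ma} characterized the bounded functions of the largest part whose mean converges in the independent model with $b_k=1$. His criterion involves the same intervals of length $y/\log y$ as Corollary 1 below.

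For the enumeration problem, $(M_3)$ has been weakened by Granovsky, Stark and Erlihson \cite{GSE} and replaced by an arithmetic condition by Debruyne and Tenenbaum \cite{DT}. Onggarbay and Yeliussizov \cite{OY} allow real weights and general poles, assuming a meromorphic continuation of $D$ and $\inf_p\sum_{p\nmid k}b_k>\rho/2$, where $p$ runs over the primes. Much earlier, Richmond \cite{Ri} obtained asymptotic formulas for partitions into a set of integers, with a gcd condition as the only arithmetic one among his hypotheses.

Our first result uses only the following growth condition.

\medskip
$(G)$ \quad $B(x)\to\infty$ and $\displaystyle\sup_{u\ge\sqrt{B(x)}}\frac{\log B(ux)}{u}\to0$ as $x\to\infty$.
\medskip

\noindent It holds in each of the following cases:
\begin{itemize}
\item[(a)] $B(x)\to\infty$ and $B(2x)=O(B(x))$;
\item[(b)] $B(x)=O(x^\gamma)$ for some $\gamma$, and $B(x)/\log^2x\to\infty$;
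\item[(c)] $\log B(x)=O(x^\gamma)$ for some $0<\gamma<1$, and $B(x)/x^{2\gamma/(1-\gamma)}\to\infty$.
\end{itemize}
Indeed, for $u\ge\sqrt{B(x)}$ the quantity $\log B(ux)$ is $O(\log u)$, $O(\log x+\log u)$ and $O(u^\gamma x^\gamma)$, respectively.

Let $\QQ_\alpha$ be the measure on all partitions under which the multiplicities $Z_k$ of the parts are independent, with
$$
\QQ_\alpha(Z_k=j)=\binom{b_k+j-1}{j}e^{-\alpha kj}(1-e^{-\alpha k})^{b_k},\qquad j\ge0.
$$

\begin{theorem}
Suppose that $(G)$ holds. Then, for every fixed $r$, the total variation distance between the laws of the $r$ largest parts under $\PP_{n,b}$ and under $\QQ_{\alpha_n}$ tends to $0$. In particular,
\begin{equation}\label{univ}
\sup_{m}\Big|\PP(X_n\le m)-\prod_{k>m}(1-e^{-k\alpha_n})^{b_k}\Big|\to0.
\end{equation}
Moreover, $p_b(n)\sim e^{n\alpha_n}f_b(e^{-\alpha_n})/\sqrt{2\pi\sigma^2(\alpha_n)}$.
\end{theorem}

Thus, under $(G)$, the existence of a limit law for $X_n$, with any normalization, is decided by the explicit product in (\ref{univ}). This includes sparse examples such as partitions into powers of $2$.

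We now characterize the Gumbel law. Call a function $c(x)$, defined for large $x$, a \emph{centering} if it is continuous and piecewise $C^1$, $c(x)\to\infty$, and $xc'(x)/c(x)\to0$. The equivalence in the next theorem assumes nothing about $b$ beyond (\ref{standing}).

\begin{theorem}
Let $c$ be a centering. Then
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\PP(\alpha_nX_n-c(x_n)\le t)=e^{-e^{-t}}\quad\mbox{for all real }t
\end{equation}
if and only if, for every real $h$,
\begin{equation}\label{flat}
B(xc(x)+hx)-B(xc(x))=(h+o(1))e^{c(x)},\qquad x\to\infty.
\end{equation}
In this case $(G)$ holds, and $(\alpha_nX_n^{(i)}-c(x_n))_{i\le r}$ converges weakly to $(-\log(E_1+\dots+E_i))_{i\le r}$, where the $E_i$ are independent standard exponential variables.

Furthermore, if $(G)$ holds and $\PP(\alpha_nX_n-c_n\le t)\to e^{-e^{-t}}$ for all $t$, with arbitrary numbers $c_n$, then $c_n=c(x_n)+o(1)$ for some centering $c$.
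\end{theorem}

\begin{corollary}
Let $\beta$ be regularly varying with index $\rho-1$, where $\rho>0$, and let $c(x)=\log(x\beta(\rho x\log x))$. Then (\ref{gumbel}) holds if and only if, for every $h>0$,
\begin{equation}\label{short}
\sum_{y<k\le y+hy/\log y}b_k\sim\frac{hy\beta(y)}{\log y},\qquad y\to\infty.
\end{equation}
\end{corollary}

\begin{corollary}
Let $A,\rho>0$. The limit law (\ref{mut}) holds whenever
\begin{equation}\label{count}
B(y)=\frac{A}{\rho}\,y^\rho+o\Big(\frac{y^\rho}{\log y}\Big).
\end{equation}
This becomes false if $o$ is replaced by $O$. Conditions $(M_1)$ and $(M_2)$ imply (\ref{count}), so $(M_3)$ can be replaced by the gcd condition in (\ref{standing}).
\end{corollary}

Finally, (\ref{univ}) is not true for all weights. The following result shows that the threshold $\log^2x$ in (b) cannot be lowered, and that the limit $0$ in $(G)$ cannot be replaced by any positive upper bound.

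\begin{theorem}
For every $C>0$ there are weights $b_k\in\{0,1\}$, with $b_1=1$ and $B(x)\ge C\log^2x$ for all large $x$, for which (\ref{univ}) fails.
\end{theorem}

{\it Remark 1.} Taking $b_k=\beta(k)$ in Corollary 1 gives the theorem of \cite{PR} for subexponential weights. Corollary 2 contains the theorem of \cite{Mu}. Together with the count of irreducible representations in \cite{BBN}, it also contains their result on the largest dimension. Partitions into primes satisfy (\ref{short}) with $\beta(y)=1/\log y$, by the prime number theorem with its classical error term; here $c(x)=\log x-\log\log x+o(1)$. The weights $b_k=(\log k)^p/k$, $p>0$, of index $-1$, satisfy (\ref{flat}) with $c(x)=p\log\log x-\log(p\log\log x)$. Neither example meets the hypotheses of \cite{Mu} or \cite{PR}.

{\it Remark 2.} We do not claim that $(G)$ is necessary for (\ref{univ}) for each individual sequence $b$. We also leave open whether $(G)$ can be omitted from the last assertion of Theorem 2.

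Our method is the conditioning device of \cite{Fr,AT}. The main new step is a local limit theorem that needs no pointwise minor arc estimate of the type $(M_3)$. We use Wiener's inequality for positive definite functions to bound the integral of the characteristic function over every short arc, and then a fixed finite set of parts to sum over the arcs.

The paper is organized as follows. Section 2 contains the local limit theorem and the other auxiliary facts. The results stated above are proved in Section 3, except for the deduction of (\ref{count}) from $(M_1)$ and $(M_2)$, which is given in the Appendix.

\section{Preliminary Results}

We always write $x=1/\alpha$, and unspecified limits are taken as $x\to\infty$. Under $\QQ=\QQ_\alpha$, let $N=\sum_kkZ_k$ and let $X$ be the largest part. Then $N$ has mean $\mu=\mu(\alpha)$ and variance $\sigma^2=\sigma^2(\alpha)$, and
\begin{equation}\label{cond}
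\QQ(N=n)=\frac{p_b(n)e^{-\alpha n}}{f_b(e^{-\alpha})},\qquad \QQ(\,\cdot\mid N=n)=\PP_{n,b}.
\end{equation}
With $\psi(u)=-\log(1-e^{-u})$, we have
\begin{equation}\label{tail}
\QQ(X\le y)=e^{-T(y)},\qquad T(y)=\sum_{k>y}b_k\psi(\alpha k).
\end{equation}

Comparing generating functions shows that $Z_k$ can be represented as $\sum_{j\ge1}j\Pi_{k,j}$, where the $\Pi_{k,j}$ are independent Poisson variables with means $b_ke^{-\alpha kj}/j$. We regard $\Pi_{k,j}$ as a number of Poisson points, each contributing $j$ parts of size $k$. The points contributing $\ell$ to $N$ have total mean
$$
\lambda_\ell=\frac{e^{-\alpha\ell}}{\ell}\sum_{k\mid\ell}kb_k.
$$
Consequently,
\begin{equation}\label{var}
\sigma^2=\sum_\ell\ell^2\lambda_\ell=\sum_k\frac{k^2b_k}{4\sinh^2(\alpha k/2)}\ge\frac12x^2B(x),
\end{equation}
and $\varphi(\theta)=\EE e^{i\theta(N-\mu)}$ satisfies
\begin{equation}\label{mod}
|\varphi(\theta)|=\exp\Big(-\sum_\ell\lambda_\ell(1-\cos\ell\theta)\Big)=\prod_k\Big(1+\frac{\sin^2(k\theta/2)}{\sinh^2(\alpha k/2)}\Big)^{-b_k/2}.
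\end{equation}
Since $u/(e^u-1)$ is decreasing, so is $\alpha\mu(\alpha)$. Hence $n/x_n$ is increasing, and
\begin{equation}\label{steps}
x_n=O(n),\qquad x_n<x_{n+1}\le(1+1/n)x_n.
\end{equation}

We first restate $(G)$ in the form in which it will be used.

\begin{lemma}
If $(G)$ holds, then there is $M=M(x)$ such that, for large $x$,
\begin{equation}\label{em}
M/x\to\infty,\qquad M=o\big(x\sqrt{B(x)}\big),\qquad B(y)\le e^{y/(4x)}\ \mbox{ for all }y\ge M.
\end{equation}
\end{lemma}

{\it Proof.} Let $V=\sqrt{B(x)}$, let $\varepsilon$ be the supremum in $(G)$, and put $M=xV\max(4\varepsilon,V^{-1/2})$. The first two properties are clear. For $y\ge xV$ we have $\log B(y)\le\varepsilon y/x$. For $M\le y\le xV$ we have $\log B(y)\le\varepsilon V\le M/(4x)$. \stopproof

The next inequality is a standard form of Wiener's majorant principle (see \cite[Chap.~7]{Mo}).

\begin{lemma}
For $p>0$ and every interval $I$ of length $\delta$,
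$$
\int_I|\varphi(\theta)|^pd\theta\le2\int_{-\delta}^{\delta}|\varphi(\theta)|^pd\theta.
$$
\end{lemma}

{\it Proof.} Expanding the exponential in (\ref{mod}), we see that $|\varphi|^p$ has non-negative summable Fourier coefficients. The function $\Delta(\theta)=\max(0,1-|\theta|/\delta)$ has a non-negative Fourier transform. Therefore $\int\Delta(\theta-\theta_0)|\varphi(\theta)|^pd\theta$ is largest when $\theta_0=0$. If $\theta_0$ is the midpoint of $I$, then $\Delta(\theta-\theta_0)\ge1/2$ on $I$. \stopproof

We now prove the local limit theorem. For use in Theorem 3, we allow the weights to be truncated.

\begin{lemma}
Suppose that $\sum_kb_k=\infty$, and let $x\to\infty$, possibly along a sequence. Replace $b_k$ by $0$ for $k>K$, where $x\le K=K(x)\le\infty$, and let all notation refer to the resulting weights. If (\ref{em}) holds for some $M$, then
\begin{equation}\label{lind}
\sum_{\ell>M}\ell^2\lambda_\ell=o(x^2),
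\end{equation}
\begin{equation}\label{lone}
\sigma\int_{-\pi}^{\pi}\big|\varphi(\theta)-e^{-\sigma^2\theta^2/2}\big|\,d\theta\to0,
\end{equation}
and, uniformly in the integer $j$,
\begin{equation}\label{llt}
\sigma\sqrt{2\pi}\,\QQ(N=j)=e^{-(j-\mu)^2/(2\sigma^2)}+o(1).
\end{equation}
\end{lemma}

{\it Proof.} Since $\sum_{\ell\le y}\sum_{k\mid\ell}kb_k\le yB(y)$, for $y\ge M$ we have
$$
\sum_{y<\ell\le2y}\ell^2\lambda_\ell\le4y^2e^{-y/x}B(2y)\le4y^2e^{-y/(2x)}.
$$
Summing over $y=2^iM$, $i\ge0$, gives (\ref{lind}). By (\ref{var}) and (\ref{em}), $M=o(\sigma)$. Thus, for fixed $t$,
\begin{equation}\label{clt}
\log\varphi(t/\sigma)=\sum_\ell\lambda_\ell\Big(e^{i\ell t/\sigma}-1-\frac{i\ell t}{\sigma}\Big)=-\frac{t^2}{2}+O\Big(\frac M\sigma\Big)+o\Big(\frac{x^2}{\sigma^2}\Big)\to-\frac{t^2}{2}.
\end{equation}
Put $g=|\varphi|^{1/4}$, an even function with values in $[0,1]$. We consider three ranges of $\theta$.

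{\it The range $|\theta|\le1/M$.} We have $1-\cos u\ge u^2/3$ for $|u|\le1$, and $\sum_{\ell\le M}\ell^2\lambda_\ell\ge\sigma^2/2$ for large $x$. Hence (\ref{mod}) yields
\begin{equation}\label{first}
g(\theta)\le e^{-\sigma^2\theta^2/24},\qquad|\theta|\le1/M.
\end{equation}
By (\ref{clt}) and dominated convergence, this range contributes $o(1)$ to (\ref{lone}). Since $\sigma/M\to\infty$, it remains to show that $\int_{1/M}^\pi g^4=o(1/\sigma)$. We also note that, by (\ref{first}) and Lemma 2, the integral of $g$ over any interval of length $1/M$ is $O(1/\sigma)$.

{\it The range $1/M\le\theta\le1/x$.} We use the elementary inequality
\begin{equation}\label{elem}
\frac{\sin^2(k\theta/2)}{\sinh^2(\alpha k/2)}\ge\frac{x^2\theta^2}{2}\qquad\mbox{if }k\le x\mbox{ and }k|\theta|\le1.
\end{equation}
Keeping the factors with $k\le x$ in (\ref{mod}), we get $g(\theta)\le\exp(-B(x)x^2\theta^2/32)$ for $|\theta|\le1/x$. Cover the range by the intervals $[j/M,(j+1)/M]$, $j\ge1$. On each of them, bound one factor of $g^2$ pointwise and integrate the other. By (\ref{em}),
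\begin{equation}\label{second}
\int_{1/M}^{1/x}g^2=O\Big(\frac1\sigma\sum_{j\ge1}\exp\Big(-\frac{j^2x^2B(x)}{32M^2}\Big)\Big)=o(1/\sigma).
\end{equation}
This settles the second range. Moreover, (\ref{first}), (\ref{second}) and Lemma 2 show that the integral of $g^2$ over any interval of length $1/x$ is $O(1/\sigma)$.

{\it The range $1/x\le\theta\le\pi$.} Let $I_j=[j/x,(j+1)/x]\cap[0,\pi]$. By the last observation,
$$
\int_{1/x}^\pi g^4=O(S/\sigma),\qquad S=\sum_{1\le j\le\pi x}\ \sup_{I_j}g^2.
$$
We show that $S\to0$. Fix a finite set $F\subset\{k:b_k>0\}$ with $\gcd F=1$ and $W=\sum_{k\in F}b_k>4$. Put $\delta=1/\max F$ and $b_*=\min_{k\in F}b_k$, and let $x\ge\max F$. We keep only the factors with $k\in F$ in (\ref{mod}). By (\ref{elem}),
$$
g^2(\theta)\le(1+x^2\theta^2/2)^{-W/4},\qquad0\le\theta\le\delta.
$$
Now let $\delta\le\theta\le\pi$, and let $d(\theta)$ be the distance from $\theta$ to $(2\pi/\mathrm{lcm}\,F)\mathbb{Z}$. For $k\in F$ we have $|\sin(k\theta/2)|\ge kd(\theta)/\pi$ and $\sinh(\alpha k/2)\le\alpha k$. So the factor of $g^2$ with index $k$ is $O_F((1+xd(\theta))^{-b_k/2})$. Since $\gcd F=1$, the continuous function $\max_{k\in F}|\sin(k\theta/2)|$ has a positive minimum on $[\delta,\pi]$. Hence, for at least one $k\in F$, the factor is
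$$
O_F(x^{-b_k/2})=O_F\big(x^{-b_*/4}(1+xd(\theta))^{-b_k/4}\big).
$$
Multiplying these bounds, we obtain
$$
g^2(\theta)=O_F\big(x^{-b_*/4}(1+xd(\theta))^{-W/4}\big),\qquad\delta\le\theta\le\pi.
$$
The function $d$ has $O_F(1)$ zeros in $[0,2\pi]$, and $W>4$. Therefore the suprema of $(1+xd)^{-W/4}$ over the intervals $I_j$ have sum $O_F(1)$. It follows that
$$
\limsup S\le\sum_{j\ge1}(1+j^2/2)^{-W/4}.
$$
As $\sum_kb_k=\infty$, we may take $W$ arbitrarily large, and so $S\to0$. This proves (\ref{lone}), and (\ref{llt}) follows by Fourier inversion. \stopproof

The last two lemmas will allow us to deduce $(G)$ from a limit law. For a centering $c$ we write $m(x)=xc(x)$. Since $m'(x)\sim c(x)$, the function $m$ is eventually increasing. Also, $c(ux)/c(x)\to1$ uniformly for $u$ in compact subsets of $(0,\infty)$, and $c(x)=x^{o(1)}$.

\begin{lemma}
Let $c$ be a centering. Suppose that, for some $R>1$ and all large $x$,
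$$
\QQ\big(m(x)/R<X\le Rm(x)\big)\ge1/2.
$$
Then $(G)$ holds.
\end{lemma}

{\it Proof.} Write $m=m(x)$. On the given event no part exceeds $Rm$, and some part lies in $(m/R,Rm]$. Hence $T(Rm)\le\log2\le T(m/R)-T(Rm)$. Put $y=Rm(x)$ and $L(y)=c(x)$; this defines $L$ for all large $y$. Since $e^{-u}\le\psi(u)\le2e^{-u}$ for $u\ge1$, we obtain, for large $y$,
$$
B(y)\ge e^{L(y)/(2R)},\qquad B(2y)-B(y)\le e^{2RL(y)}.
$$
In particular, $B(y)\to\infty$. Since $d\log L/d\log y\to0$, we have $L(uy)\le\sqrt u\,L(y)$ for large $y$ and all $u\ge1$. If $u\ge\sqrt{B(y)}$, then $L(y)\le4R\log u$. Summation over dyadic intervals now gives
$$
B(uy)\le u^2+(1+\log_2u)\exp\big(8R^2\sqrt u\log u\big).
$$
The logarithm of the right-hand side is $o(u)$. \stopproof

\begin{lemma}
There is a constant $R>1$ such that $\QQ(x/R<x_N\le Rx)\ge3/4$ for all large $x$. (Here $x_0=0$.)
\end{lemma}

{\it Proof.} We use repeatedly that $\alpha\mu(\alpha)$ is decreasing. If $x_N>Rx$, then $N>\mu(\alpha/R)\ge R\mu(\alpha)$. By Markov's inequality, this has probability at most $1/R$. If $x_N\le x/R$, then $N\le\mu(R\alpha)$. For $R>e$ and $\alpha\le1/R$, this has probability at most
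\begin{eqnarray*}
e^{(R-1)\alpha\mu(R\alpha)}\,\EE e^{-(R-1)\alpha N}&=&\exp\Big((R-1)\alpha\mu(R\alpha)-\int_\alpha^{R\alpha}\mu(u)\,du\Big)\\
&\le&\exp\big(-R\alpha\mu(R\alpha)(\log R-1)\big)\\
&\le&\exp\big(-\mu(1)(\log R-1)\big).
\end{eqnarray*}
Both bounds are below $1/8$ when $R$ is large. \stopproof

\section{Proofs of the Main Results}

{\it Proof of Theorem 1.} Take $\alpha=\alpha_n$, so that $\mu=n$. By Lemma 1 we can apply Lemma 3 with $K=\infty$. It gives $\QQ(N=n)\sim1/(\sigma\sqrt{2\pi})$, and the formula for $p_b(n)$ follows from (\ref{cond}).

Fix $\Lambda>0$. Since $T(0)\ge\psi(1)B(x)\to\infty$, for large $n$ we can find an integer $k_0$ and a decomposition $b=b'+b''$ into non-negative sequences such that
$$
b'_k=0\ \ (k>k_0),\qquad b''_k=0\ \ (k<k_0),\qquad\sum_kb''_k\psi(\alpha k)=\Lambda.
$$
(The weight $b_{k_0}$ may be shared between the two sequences.) Accordingly, write $Z=Z'+Z''$ and $N=N'+N''$, where $Z'$ and $Z''$ are independent and correspond to $b'$ and $b''$. Let $\chi'$ and $\chi''$ be the characteristic functions of $N'$ and $N''$.

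The number of Poisson points forming $Z''$ has mean $\Lambda$. By (\ref{lind}), with probability $1-o(1)$ each of them contributes at most $M=o(\sigma)$ to $N''$. Hence $N''/\sigma\to0$ in probability. Moreover, $|\chi''|\ge e^{-2\Lambda}$, so that $|\chi'|\le e^{2\Lambda}|\varphi|$. For any sequence of integers $j=o(\sigma)$, Fourier inversion yields
$$
\sigma\big|\QQ(N'=n-j)-\QQ(N=n)\big|\le\frac{e^{2\Lambda}\sigma}{2\pi}\int_{-\pi}^\pi|\varphi(\theta)|\,\big|e^{ij\theta}-\chi''(\theta)\big|\,d\theta\to0.
$$
The convergence follows from (\ref{lone}), because $e^{ijt/\sigma}-\chi''(t/\sigma)\to0$ for each fixed $t$.

The conditional law of $Z''$ given $N=n$ has density $\QQ(N'=n-j)/\QQ(N=n)$, evaluated at $j=N''$, with respect to its unconditional law. We have just shown that this density tends to $1$ in probability. It has mean $1$, so it tends to $1$ in $L^1$. Thus the two laws of $Z''$ are at total variation distance $o(1)$.

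Whenever $Z''$ has at least $r$ parts, its $r$ largest parts are those of $Z$. The number of its parts is at least the number of its Poisson points. By (\ref{cond}), the distance in the theorem therefore has upper limit at most $2e^{-\Lambda}\sum_{i<r}\Lambda^i/i!$. Letting $\Lambda\to\infty$ completes the proof. \stopproof

\medskip
{\it Proof of Theorem 2.} Given $x$ and a number $c$, let $\omega$ be the measure on the real line with mass $b_ke^{-c}$ at the point $\alpha k-c$, $k\ge1$. Let $\nu(dt)=e^{-t}\omega(dt)$, which has mass $b_ke^{-\alpha k}$ at the same point. If $c\to\infty$, then, for fixed $t$,
\begin{equation}\label{nu}
T(xc+tx)=(1+o(1))\,\nu((t,\infty)).
\end{equation}
For $c=c(x)$, condition (\ref{flat}) says that $\omega$ converges to Lebesgue measure on bounded intervals. By monotonicity, such convergence is locally uniform in $h$.

{\it Sufficiency.} Assume (\ref{flat}). Then $\nu$ converges to $e^{-t}dt$ on bounded intervals, and we have to control its right tail. Since $c'(v)=o(m'(v)/v)$, for large $x$ and all $u\ge x$ we have
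$$
c(u)-c(x)\le\frac{m(u)-m(x)}{2x}.
$$
Given an integer $i\ge0$, choose $u\ge x$ with $m(u)=m(x)+ix$. Applying (\ref{flat}) at $u$ with $h=1$, we get
$$
B(m(x)+(i+1)x)-B(m(x)+ix)\le2e^{c(u)}\le2e^{c(x)+i/2}.
$$
Thus $\nu((i,i+1])\le2e^{-i/2}$, and so $\nu((t,\infty))\to e^{-t}$ for every $t$.

The Poisson points with $j=1$, placed at $\alpha k-c(x)$, form a Poisson process with intensity $\nu$. By (\ref{nu}), the points with $j\ge2$ that lie above a fixed level have total mean $o(1)$. Hence, under $\QQ$, the $r$ largest normalized parts converge to the $r$ largest points of a Poisson process with intensity $e^{-t}dt$. These points have the law stated in the theorem. In particular, $X/m(x)\to1$ in probability, so Lemma 4 gives $(G)$. Theorem 1 now transfers the convergence to $\PP$.

{\it Necessity.} Assume (\ref{gumbel}). Then $X_n/m(x_n)\to1$ in probability. By (\ref{cond}), $\QQ$ is a mixture of the measures $\PP_{n,b}$, and $N\to\infty$ in probability because $f_b(e^{-\alpha})\to\infty$. Therefore $X/m(x_N)\to1$ in probability under $\QQ$. Lemma 5 and the slow variation of $c$ give
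$$
\QQ\big(m(x)/(2R)<X\le2Rm(x)\big)\ge3/4-o(1).
$$
By Lemma 4, $(G)$ holds.

Put $c_n=c(x_n)$. Theorem 1, (\ref{tail}) and (\ref{nu}) show that $\nu((t,\infty))\to e^{-t}$ along $x=x_n$. Multiplying $\nu$ by $e^t$, we conclude that, locally uniformly in $h$,
\begin{equation}\label{along}
B(x_nc_n+hx_n)-B(x_nc_n)=(h+o(1))e^{c_n}.
\end{equation}
By (\ref{steps}), $c_n=o(n)$. Hence, for $x_n\le x\le x_{n+1}$, we have $c(x)=c_n+o(1)$ and $m(x)=x_nc_n+o(x_n)$. So (\ref{along}) implies (\ref{flat}).

{\it Arbitrary sequences $c_n$.} Assume the hypotheses of the last assertion, and put $m_n=x_nc_n$. Since $0\le X_n\le n$, we have $c_n\to\infty$ and $c_n\le n\alpha_n=o(n)$ for large $n$. Relation (\ref{along}) follows exactly as above.

The two relative entropies between $\QQ_{\alpha_n}$ and $\QQ_{\alpha_{n+1}}$ add up to
$$
(\alpha_n-\alpha_{n+1})(\mu(\alpha_{n+1})-\mu(\alpha_n))=\alpha_n-\alpha_{n+1}\to0.
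$$
By Pinsker's inequality, the total variation distance between these measures tends to $0$. Thus, by Theorem 1, both $(X-m_n)/x_n$ and $(X-m_{n+1})/x_{n+1}$ have the Gumbel limit under $\QQ_{\alpha_n}$. As $x_{n+1}\sim x_n$, this forces
\begin{equation}\label{nojump}
m_{n+1}-m_n=o(x_n).
\end{equation}

Consider the integers $n'\ge n$ with $x_{n'}\le x_n(1+1/c_n)$. Suppose that $|m_{n'}-m_n|\le3x_n$. We estimate $B(m_{n'}+x_{n'})-B(m_{n'})$ by (\ref{along}), first at $n$ and then at $n'$. This gives $c_{n'}=c_n+o(1)$, uniformly in such $n'$. Consequently,
$$
|m_{n'}-m_n|=|(x_{n'}-x_n)c_n+o(x_n)|\le2x_n
$$
for large $n$. By (\ref{nojump}) and induction on $n'$, the supposition holds for every $n'$ under consideration. Hence $c_{n'}=c_n+o(1)$ uniformly in all these $n'$.

Start from a large $n_1$, and let $n_{i+1}$ be the largest such $n'$ for $n=n_i$. By (\ref{steps}) and $c_n=o(n)$, we have $x_{n_{i+1}}-x_{n_i}\sim x_{n_i}/c_{n_i}$. Let $c$ be the piecewise linear function with $c(x_{n_i})=c_{n_i}$. Its slope is $o(c(x)/x)$, so it is a centering, and $c(x_n)=c_n+o(1)$. \stopproof

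\medskip
{\it Proof of Corollary 1.} Replacing $\beta$ by an asymptotically equivalent function changes $c$ by $o(1)$ and affects neither statement. By the smooth variation theorem \cite[Sect.~1.8]{BGT}, we may therefore assume that $\beta$ is $C^1$ and $y\beta'(y)/\beta(y)\to\rho-1$. Then $xc'(x)\to\rho$, so $c$ is a centering and $c(x)\sim\rho\log x$. For $y=m(x)$ we have $x\sim y/(\rho\log y)$ and $e^{c(x)}\sim x\beta(y)$. Since $B$ is monotone, (\ref{flat}) for all $h>0$ is equivalent to (\ref{short}). The case $h<0$ follows by applying (\ref{short}) at the left endpoint of the interval, which is asymptotic to $y$. \stopproof

\medskip
{\it Proof of Corollary 2.} Condition (\ref{count}) implies (\ref{short}) with $\beta(y)=Ay^{\rho-1}$. Hence (\ref{gumbel}) holds with
$$
c(x)=\rho\log x+(\rho-1)\log(\rho\log x)+\log A.
$$
Let $w(u)=u/(e^u-1)$. By partial summation and (\ref{count}),
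$$
\mu(\alpha)=-x\int_0^\infty B(ux)w'(u)\,du=A\Gamma(\rho+1)\zeta(\rho+1)x^{\rho+1}\big(1+o(1/\log x)\big).
$$
(The range $u\le x^{-1/2}$ contributes $O(x^{1+\rho/2})$, and elsewhere $\log(ux)\ge\frac12\log x$.) Therefore $a(n)/\alpha_n=1+o(1/\log x_n)$. Since $\alpha_nX_n/\log x_n\to\rho$ in probability, we can replace $\alpha_n$ by $a(n)$ and $c(x_n)$ by $c(1/a(n))$ in (\ref{gumbel}). This is (\ref{mut}).

To see that $O$ does not suffice, let $y_j=\lfloor e^{\sqrt j}\rfloor$, $j\ge0$. Put $b_{y_j}=(A/\rho)(y_{j+1}^\rho-y_j^\rho)$, and let all other weights vanish. Then $b_1>0$ and $y_{j+1}-y_j\sim y_j/(2\log y_j)$, so $B(y)=Ay^\rho/\rho+O(y^\rho/\log y)$. Near $\rho|\log a(n)|/a(n)$, consecutive allowed part sizes differ by $(\rho/2+o(1))/a(n)$. The normalized variable in (\ref{mut}) thus takes a bounded number of values in each bounded interval, and it cannot have a continuous limit law.

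The statement concerning $(M_1)$ and $(M_2)$ is proved in the Appendix. \stopproof

\medskip
{\it Proof of Theorem 3.} The set $S_0=\{\lfloor\exp\sqrt{j/(2C)}\rfloor:j\ge0\}$ contains $1$, and its counting function is $2C\log^2y+O(1)$. Choose positive integers $K_i$ with $K_{i+1}\ge e^{K_i}$. Let $b$ be the indicator of the union of $S_0$ and the blocks $[K_i,K_i+\sqrt{K_i}]\cap\mathbb{Z}$.

Write $K=K_i$, let $H\sim\sqrt K$ be the size of the $i$th block, and let $i\to\infty$. Put $\alpha^*=(\log H)/K$, $n=\lceil\mu(\alpha^*)\rceil$ and $\alpha=\alpha_n$. Since $\alpha\mu(\alpha)$ is decreasing, $1\le\alpha^*/\alpha\le n/\mu(\alpha^*)=1+O(\alpha^*)$. Hence $x\sim2K/\log K$, and $e^{-\alpha k}\sim1/H$ uniformly for $k$ in the $i$th block. Decompose $N=N_0+N_1$, where $N_0$ is the sum of the parts smaller than $K$.

The number of parts from the $i$th block converges in law and in mean to a Poisson variable $Y$ with mean $1$. The other part sizes $k\ge K$ contribute $O(\sqrt K\log^2K)=o(K)$ to $\EE N_1$, as one sees by summing over dyadic intervals. Therefore
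$$
N_1/K\to Y\ \mbox{ in law},\qquad\EE N_1/K\to1,\qquad\QQ(X<K)=\QQ(N_1=0)\to e^{-1}.
$$

The earlier blocks have $O(\log K)$ elements in total. Thus $B(y)\sim2C\log^2K$ uniformly for $x/\log K\le y<K$. The function $u^2/(4\sinh^2(u/2))$ is at most $1$ and tends to $1$ as $u\to0$. By the second expression in (\ref{var}), the variance of $N_0$ satisfies
$$
\sigma_0^2\sim2Cx^2\log^2K\sim sK^2,\qquad s=8C.
$$
The weights truncated at $K-1$ satisfy (\ref{em}) with $M=x\sqrt{\log K}$, so (\ref{llt}) applies to $N_0$. Since $n-\EE N_0=\EE N_1$, we obtain
$$
\sigma_0\sqrt{2\pi}\,\QQ(N_0=n)\to e^{-1/(2s)},\qquad\sigma_0\sqrt{2\pi}\,\QQ(N=n)\to\EE e^{-(Y-1)^2/(2s)}.
$$
Consequently, by (\ref{cond}),
$$
\PP(X_n<K)=\frac{\QQ(N_1=0)\,\QQ(N_0=n)}{\QQ(N=n)}\to\frac{e^{-1}e^{-1/(2s)}}{\EE e^{-(Y-1)^2/(2s)}}.
$$
As $\EE(Y-1)^2=1$, the strict form of Jensen's inequality shows that this limit is smaller than $e^{-1}$. So (\ref{univ}) fails at $m=K-1$. \stopproof

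\section*{Appendix}

{\it Proof that $(M_1)$ and $(M_2)$ imply (\ref{count}).} We use Landau's classical method of finite differences. Fix an integer $r>C_1$. Perron's formula for Riesz means gives the absolutely convergent representation
$$
B_r(y):=\frac1{r!}\sum_{k\le y}b_k(y-k)^r=\frac1{2\pi i}\int_{\rho+1-i\infty}^{\rho+1+i\infty}\frac{D(s)\,y^{s+r}}{s(s+1)\cdots(s+r)}\,ds.
$$
By $(M_1)$ and $(M_2)$ we may move the contour to $\Re(s)=\rho/2$, obtaining
$$
B_r(y)=\frac{Ay^{\rho+r}}{\rho(\rho+1)\cdots(\rho+r)}+O(y^{r+\rho/2}).
$$
Take the $r$th forward difference of $B_r$ with step $z=y/\log^2y$ and divide it by $z^r$. Since $B_r$ is the $r$-fold integral of $B$, the result is an average of $B$ over $[y,y+rz]$. It therefore lies between $B(y)$ and $B(y+rz)$. By the last formula, it also equals
$$
\frac A\rho\,y^\rho+O(zy^{\rho-1})+O(y^{r+\rho/2}z^{-r})=\frac A\rho\,y^\rho+O\Big(\frac{y^\rho}{\log^2y}\Big).
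$$
These two inequalities give $B(y)=Ay^\rho/\rho+O(y^\rho/\log^2y)$, which implies (\ref{count}). \stopproof

\begin{thebibliography}{99}

\bibitem{AT} R. Arratia and S. Tavar\'e, Independent process approximations for random combinatorial structures, {\it Adv. Math.} {\bf 104} (1994), 90--154.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

\bibitem{BBN} W. Bridges, K. Bringmann and C. Nazaroglu, Statistics for random representations of Lie algebras, arXiv:2503.02822.

\bibitem{DT} G. Debruyne and G. Tenenbaum, The saddle-point method for general partition functions, {\it Indag. Math.} {\bf 31} (2020), 728--738.

\bibitem{EL} P. Erd\H{o}s and J. Lehner, The distribution of the number of summands in the partitions of a positive integer, {\it Duke Math. J.} {\bf 8} (1941), 335--345.

\bibitem{Fr} B. Fristedt, The structure of random partitions of large integers, {\it Trans. Amer. Math. Soc.} {\bf 337} (1993), 703--735.

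\bibitem{GSE} B. L. Granovsky, D. Stark and M. Erlihson, Meinardus' theorem on weighted partitions: extensions and a probabilistic proof, {\it Adv. in Appl. Math.} {\bf 41} (2008), 307--328.

\bibitem{Ma} M. F. Marashdeh, Partition-theoretic density formulas: radial Tauberian theory and non-radial instability, arXiv:2610.10570.

\bibitem{Me} G. Meinardus, Asymptotische Aussagen \"uber Partitionen, {\it Math. Z.} {\bf 59} (1954), 388--398.

\bibitem{Mo} H. L. Montgomery, {\it Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, American Mathematical Society, 1994.

\bibitem{Mu} L. Mutafchiev, The size of the largest part of random weighted partitions of large integers, {\it Combin. Probab. Comput.} {\bf 22} (2013), 433--454; arXiv:1107.4754.

\bibitem{OY} A. Onggarbay and D. Yeliussizov, Asymptotics for generalized integer partitions, arXiv:2611.24595.

\bibitem{PR} K. Panagiotou and L. Ramzews, Cluster statistics in expansive combinatorial structures, arXiv:2208.00925.

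\bibitem{Ri} L. B. Richmond, Asymptotic relations for partitions, {\it Trans. Amer. Math. Soc.} {\bf 219} (1976), 379--385.

\bibitem{VY} A. Vershik and Yu. Yakubovich, Fluctuations of the maximal particle energy of the quantum ideal gas and random partitions, {\it Comm. Math. Phys.} {\bf 261} (2006), 759--769.

\end{thebibliography}

\end{document}
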